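\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{axiomC}{Axiom C}
\newtheorem*{axiomT}{Axiom T}

\newcommand{\later}{\mathord{\triangleright}}
\newcommand{\earlier}{\mathord{\triangleleft}}
\newcommand{\nxt}{\operatorname{\mathsf{next}}}
\newcommand{\isContr}{\operatorname{\mathsf{isContr}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
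\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\gctt}{\mathsf{GCTT}}
\newcommand{\hah}{\mathsf{HAH}}

\title{Complete Axioms for Guarded Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a complete axiomatisation of the later modality in the topos of trees.
Guarded recursion is meant to replace explicit step-indexing, but its rules have been known to be complete only for propositional logic.
We add two axiom schemes to guarded higher-order logic with dependent types, and prove that a sentence is then derivable if and only if its step-indexed translation is provable.
This holds relative to any extension of intuitionistic higher-order arithmetic, and also in the presence of the constant modality used for coinductive types.
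The proof embeds every model of the axioms logically into a topos of trees of some internal height.
The two schemes are independent, and no finite set of sentences can replace them.
We then give univalent forms of the axioms, and prove that the $\infty$-toposes satisfying them, for a later modality with a left adjoint, are exactly the slices of $\infty$-toposes of trees.
In guarded cubical type theory these axioms imply that later commutes with pushouts and truncations.
One of them fails in the original model of that theory, and all of them hold once its cofibrations are enlarged.
\end{abstract}

\section{Introduction}

Guarded recursion makes circular definitions safe by means of a type-former $\later$, called `later', with a constructor $\nxt:A\to\later A$ and fixed points for all maps $\later A\to A$~\cite{Nakano}.
Its standard semantics, due to Birkedal et al.~\cite{BMSS}, is the \emph{topos of trees}, in which a type is a sequence of sets $X(0)\leftarrow X(1)\leftarrow\cdots$ and $\later$ shifts the sequence by one place.
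This semantics unfolds each sentence $\varphi$ into an ordinary statement $n\Vdash\varphi$ about a step-index $n$.
The purpose of guarded logics, and of type theories such as guarded dependent type theory~\cite{GDTT} and guarded cubical type theory ($\gctt$)~\cite{GCTT}, is to make this unfolding unnecessary.

It has not been known whether that purpose can be fully achieved.
Rules for $\later$ have been collected as the need arose, and checked one by one in the model.
Birkedal et al.~\cite{BMSS} gave rules for commuting $\later$ with connectives and quantifiers, Kocsis and Krebbers~\cite{KK} removed their side conditions, and the program logic Iris has a further rule for timeless propositions~\cite{Iris}.
For propositional logic a complete system is known, by work of Clouston and Gor\'e~\cite{CG} and Litak~\cite{Litak}.
The applications, however, use higher-order logic and dependent types.

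We give a complete system for this full language.
It has two new axiom schemes.
\emph{Delayed comprehension} (C) says that the delayed subsets of $A$ are exactly those subsets of $\later A$ that are full when $\later\bot$ holds.
\emph{Timelessness} (T) says that delaying an element of $\later^k\bot\to A$ changes nothing, unless $\later^k\bot$ holds.
Our main result, Theorem~\ref{thm:main}, includes the equivalence
\[
 \varphi\text{ is derivable from C and T}
 \quad\Longleftrightarrow\quad
 \hah\vdash\forall n.\ n\Vdash\varphi,
\]
where $\hah$ is intuitionistic higher-order arithmetic.
Thus every proof by explicit step-indexing can be replaced by a proof in the guarded logic.
By G\"odel's theorem some metatheory has to appear on the right, but any extension of $\hah$ may be used, provided that its axioms are assumed on the left under the hypothesis $\later\bot$.
Taking all true sentences of higher-order arithmetic gives exactly the sentences true in the topos of trees.

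Section~\ref{sec:logic} recalls the logic.
In Section~\ref{sec:axioms} we present the axioms, together with univalent forms suitable for $\gctt$.
The authors of $\gctt$ asked how $\later$ interacts with higher inductive types~\cite[Sec.~5]{GCTT}; the axioms imply that it commutes with pushouts and truncations.

In Section~\ref{sec:semantics} we prove completeness, by recovering the step-indices inside an arbitrary model of the axioms.
The indices so recovered may be non-standard, and a functor on an elementary topos cannot be iterated a non-standard number of times, so the proof must avoid iterating $\later$ on types.
We also treat coinductive types, show that the familiar commuting rules are incomplete, and classify the $\infty$-toposes satisfying the univalent axioms.
Finally, we show that one of these axioms separates the cubical model of~\cite{GCTT} from simplicial presheaves on $\omega$, a comparison also raised in that paper, and we give a cubical model of all the axioms.

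\section{Guarded Dependent Predicate Logic}
\label{sec:logic}

By a \emph{topos} we mean an elementary topos with a natural numbers object $\N$; our reference is Johnstone~\cite{Elephant}.
We write $PA$ for the power object of $A$, and identify propositions with subsingletons.
A functor is \emph{logical} if it preserves finite limits and power objects.
It then preserves dependent products, finite colimits and $\N$~\cite[A2]{Elephant}.

\subsection{Guarded Toposes}

Let $\later$ be a finite-limit-preserving endofunctor of a topos $\cE$, with a natural transformation $\nxt:\id\to\later$.
Given $A\to\Gamma$, we may pull back $\later A\to\later\Gamma$ along $\nxt_\Gamma$.
This extends $\later$ and $\nxt$ to all slices, compatibly with substitution.
In particular we get $\later:\Omega\to\Omega$ with $p\Rightarrow\later p$.

\begin{definition}[cf.~\cite{BMSS,PS}]
The structure $(\cE,\later,\nxt)$ is a \emph{guarded topos} if it satisfies L\"ob induction, $\forall p:\Omega.\,(\later p\Rightarrow p)\Rightarrow p$.
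A \emph{morphism} of guarded toposes is a logical functor $F$ with an isomorphism $\later F\cong F\later$ that commutes with $\nxt$.
\end{definition}

Slices of guarded toposes are guarded toposes, and pullback functors are morphisms.
We write $\cG$ for the internal language of guarded toposes.
It is dependent predicate logic with later types, as in~\cite[Sec.~4.5]{GCTT}, without the cubical assumptions and universes.
A delayed substitution is a map $\xi:\Gamma\to\later(\Gamma,\Gamma')$ over $\nxt_\Gamma$, and $\later\xi.A$ is the pullback along $\xi$ of $\later(\Gamma,\Gamma',A)\to\later(\Gamma,\Gamma')$.

Fixed points are definable in $\cG$.
Given $f:\later A\to A$, put $F=\{a\mid f(\nxt a)=a\}$.
For $a,b\in F$, the proposition $\later(a=b)$ gives $\nxt a=\nxt b$ and so $a=b$.
By L\"ob induction $F$ is a subsingleton, and hence so is $\later F$.
Given $y\in\later F$, the inclusion $F\to A$ is therefore constant with value $f(y)$.
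Applying $\later$ gives $y=\nxt f(y)$, so $f(y)\in F$.
By L\"ob induction $F$ is inhabited.

A \emph{theory} consists of type constants, term constants and axioms.
A sentence is \emph{derivable} in a theory when it holds in the guarded topos presented by that theory, or equivalently in all its models.
Guarded toposes are essentially algebraic, so this is a finitary notion of proof.
Morphisms preserve the truth of sentences, and conservative morphisms also reflect it.
A sentence is \emph{pure} if it has no added constants.
The pure sentences without $\later$ form the language of $\hah$, the theory of all toposes.

\subsection{Trees over a Base}

For a topos $\cB$ let $\Tr(\cB)$ be the topos of internal presheaves on $\omega=(\N,\le)$.
It is a guarded topos, with $(\later X)(0)=1$, with $(\later X)(m+1)=X(m)$, and with $\nxt$ given by restriction.
Here $\later$ has a left adjoint $\earlier$, where $(\earlier X)(m)=X(m+1)$.
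The usual topos of trees is $\Tr(\Set)$, and the topos used in~\cite{GCTT} is $\Tr(\widehat\cube)$, where $\cube$ is the category of cubes.

For a global element $n:1\to\N$ of $\cB$, not necessarily a numeral, $\Tr_n(\cB)$ denotes the presheaves on $\{0,\dots,n\}$.
It is a slice of $\Tr(\cB)$.

The value of a pure sentence $\varphi$ in $\Tr(\cB)$ is a downward closed predicate on $\N$ in $\cB$.
It is defined by a formula $n\Vdash\varphi$ of $\hah$, independent of $\cB$, given by the usual Kripke clauses~\cite{BMSS}; see also~\cite{JTS}.

\subsection{Closed Subtoposes}
\label{sec:closed}

We recall some facts from~\cite[A4.5]{Elephant}.
Let $v$ be a proposition.
A map $f$ is invertible \emph{over} $v$ if $f\times v$ is invertible, and an object $Y$ is \emph{$v$-closed} if $Y\to1$ is invertible over $v$.
The $v$-closed objects form a topos $\cE\setminus v$, closed in $\cE$ under finite limits and dependent products.
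The reflector $\cE\to\cE\setminus v$ sends $Y$ to the join $v*Y$, which is the pushout of $v\leftarrow v\times Y\to Y$.
It preserves finite limits, finite colimits and $\N$.
The power object of $v*Y$ in $\cE\setminus v$ is
\[
 P_vY=\{S:PY\mid v\Rightarrow\forall y.\,y\in S\},
\]
and its membership relation is the reflection of ${\in}\subseteq Y\times P_vY$.

We call $f:X\to Y$ invertible \emph{modulo} $v$ if $v*f$ is invertible, that is, if
\[
 \forall y.\,(v\vee\exists x.\,fx=y)
 \qquad\text{and}\qquad
 \forall x,x'.\,(fx=fx'\Rightarrow v\vee x=x').
\]
In that case $P_vf:P_vY\to P_vX$ is invertible, and $f$ is invertible modulo any $w\ge v$.

\section{The Axioms}
\label{sec:axioms}

Define $u:\N\to\Omega$ by $u_0=\bot$ and $u_{k+1}=\later u_k$.
This sequence is increasing.
In a topos of trees $u_k$ holds at stage $m$ exactly when $m<k$.

\subsection{Delayed Comprehension and Timelessness}

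In both schemes $A$ is any type in any context.
Define $\theta_A:\later PA\to P\later A$ by
\[
 \theta_A(Q)=\{y:\later A\mid\later[Q'\gets Q,\ a\gets y].\,a\in Q'\}.
\]

\begin{axiomC}[Delayed comprehension]
$\forall S:P\later A.\ (u_1\Rightarrow\forall y.\,y\in S)\Rightarrow\exists!\,Q:\later PA.\ \theta_A(Q)=S$.
\end{axiomC}

Every type $\later A$ is $u_1$-closed, since $\later A\times\later\bot\cong\later(A\times\bot)$.
The map $\theta_A$ classifies $\later(\in)$ and takes values in $P_{u_1}\later A$.
So C says precisely that
\[
 \later:\cE\to\cE\setminus u_1\quad\text{is a logical functor.}
\]
It is enough to check this in the empty context, because slices of logical functors, and pullback functors, are logical.

\begin{axiomT}[Timelessness]
For all $k:\N$, the map $\nxt:A^{u_k}\to\later(A^{u_k})$ is invertible modulo $u_k$.
\end{axiomT}

Intuitively, an element of $A^{u_k}$ carries information about the first $k$ stages only, so at any stage beyond these it can be delayed without loss.
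When $A$ is a proposition $p$, Axiom T gives $\later p\Rightarrow u_k\vee(u_k\Rightarrow p)$.
This is an instance of the Kuznetsov--Muravitsky axiom~\cite{Litak}, and for $k=1$ it is the timelessness rule of Iris~\cite{Iris}.
Example~\ref{ex:involution} will show that such propositional instances do not suffice.

\subsection{Proving with the Axioms}

\begin{lemma}\label{lem:basic}
The following are derivable from C and T.
\begin{enumerate}
\item $\later(B^A)\cong(\later B)^{\later A}$ canonically, and $\later(p\vee q)=\later p\vee\later q$.
\item For any $v$, the map $\theta_A$ restricts to an isomorphism $\later P_vA\cong P_{\later v}\later A$, which identifies $\later(\in)$ with $\in$.
\item $\exists k.\,u_k$.
\item $(u_{k+1}\Rightarrow u_k\vee p)\ \Rightarrow\ u_k\vee(u_{k+1}\Rightarrow p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 hold because $\later$ is logical.
We use that exponentials, $\forall$, $\Rightarrow$ and binary unions of subobjects are computed in $\cE\setminus u_1$ as in $\cE$, and that $u_1\le\later v$.

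For item 3, note that $\later\N$ is the natural numbers object of $\cE\setminus u_1$.
As $\nxt:\N\to\later\N$ commutes with zero and successor, it is invertible modulo $u_1$.
Assume $\later\exists k.\,u_k$.
Since $\later$ preserves images, either $u_1$ holds, or there exists $y\in\later\{k\mid u_k\}\subseteq\later\N$.
In the second case either $u_1$ holds, or $y=\nxt k$ for some $k$, and then $\later u_k=u_{k+1}$ holds.
We conclude by L\"ob induction.

For item 4, assume the premise, call the conclusion $q$, and assume $\later q$.
By item 1 we have $u_{k+1}\vee\later(u_{k+1}\Rightarrow p)$, and so by T we have $u_{k+1}\vee(u_{k+1}\Rightarrow p)$.
The second case gives $q$ at once.
In the first case the premise gives $u_k\vee p$, and hence $q$.
We again conclude by L\"ob induction.
\end{proof}

\subsection{The Univalent Axioms}
\label{sec:univalent}

We now work in $\gctt$ extended with pushouts and truncations.
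For a proposition $v$, a type $X$ is \emph{$v$-closed} if $v\to\isContr X$.
The reflection into such types is the homotopy join $v*X$~\cite{RSS}.
The sequence $u_k$ is defined by recursion into the universe $\U$.
Axiom T keeps its form, while C splits into an axiom for functions and an axiom for the universe.
\begin{description}
\item[(hT)] For all $k$, the join of $u_k$ with $\nxt:A^{u_k}\to\later(A^{u_k})$ is an equivalence.
\item[(h$\Pi$)] The canonical map
$\later\xi.((x:A)\to B)\longrightarrow\big((y:\later\xi.A)\to\later\xi[x\gets y].B\big)$
is an equivalence.
\item[(hU)] $(X:\U)\to(u_1\to\isContr X)\to(z:\later\U)\times(X\simeq\later[Z\gets z].Z)$.
\end{description}
Axiom (h$\Pi$) is a dependent form of Nakano's identification of $\later(A\to B)$ with $\later A\to\later B$~\cite{Nakano}.

\begin{proposition}\label{prop:hits}
Assume (h$\Pi$) and (hU).
Then $\later\xi$ commutes with pushouts and truncations:
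\[
 \later\xi.A\sqcup_{\later\xi.C}\later\xi.B\ \simeq\ \later\xi.(A\sqcup_CB),
 \qquad
 \|\later\xi.A\|_m\ \simeq\ \later\xi.\|A\|_m .
\]
\end{proposition}
\begin{proof}
Put $Q=A\sqcup_CB$.
Both sides of the first comparison map are $u_1$-closed.
So it suffices to show that, for $u_1$-closed $X$, maps $\later\xi.Q\to X$ correspond to cocones from the delayed span to $X$.
By (hU) we may take $X=\later[Z\gets z].Z$.
Put $\xi'=\xi[Z\gets z]$.

Later commutes with $\Sigma$-types, with path types~\cite[Sec.~3]{GCTT}, and by (h$\Pi$) with $\Pi$-types.
The restriction from maps to cocones is therefore identified with
\[
 \later\xi'.(Q\to Z)\ \to\ \later\xi'.\mathsf{Cocone}(A\leftarrow C\to B;\,Z).
\]
This is $\later\xi'$ applied to an equivalence.

For truncations, both sides are $u_1$-closed $m$-types, so we may assume that $X$ is an $m$-type.
That property is built from $\Sigma$, $\Pi$ and paths, so $Z$ is later an $m$-type.
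Now apply $\later\xi'$ to the equivalence $(\|A\|_m\to Z)\to(A\to Z)$.
\end{proof}

For example, the sphere $S^m$ is an iterated suspension of $\bot$, so $\later S^m\simeq u_1*S^m$.

\section{Semantics}
\label{sec:semantics}

Section~\ref{sec:sound} checks the axioms in toposes of trees.
Section~\ref{sec:embed} proves the embedding theorem, and Section~\ref{sec:box} treats coinductive types.
Section~\ref{sec:counter} gives countermodels to weaker systems.
Sections~\ref{sec:infty} and~\ref{sec:cubical} concern the univalent axioms.
Section~\ref{sec:summary} deduces the completeness theorem, which depends only on the first three subsections.

\subsection{The Axioms Hold in Trees}
\label{sec:sound}

\begin{lemma}\label{lem:sound}
For every topos $\cB$, the guarded topos $\Tr(\cB)$ satisfies C and T, and hence so do its slices.
\end{lemma}
\begin{proof}
An element of $(PA)(m)$ is a family $(S_j\subseteq A(j))_{j\le m}$ closed under restriction.
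An element of $(P_{u_1}\later A)(m+1)$ is such a family $(S'_j)_{j\le m+1}$ for $\later A$ with $S'_0=1$.
The map $\theta_A$ is the bijection given by $S'_{j+1}=S_j$.
At stage $0$ both sides are singletons.
This proves C.

For T, let $A$ be a type over $\Gamma$.
The case $k=0$ is trivial.
For $k>0$ and $\gamma\in\Gamma(m)$ we have $A^{u_k}(m,\gamma)=A(l,\gamma|_l)$, where $l=\min(m,k-1)$.
So $\nxt$ is bijective at all stages $m\ge k$, which is what invertibility modulo $u_k$ means.
\end{proof}

\subsection{Recovering the Step-Indices}
\label{sec:embed}

Let $\cE$ be a guarded topos satisfying C and T.
Let $\cE'$ be its slice over $\{n:\N\mid u_{n+1}\}$.
In $\cE'$ we have a generic number $n$ with $u_{n+1}=\top$.
Put
\[
 \cB=\cE'\setminus u_n,\qquad s=u_n*(-):\cE'\to\cB.
\]
Informally, $\cE'$ assumes that the current stage is at most $n$, and $\cB$ that it is exactly $n$.
The functor $s$ preserves $\N$ and its order, and we write $n$ also for its image in $\cB$.
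For $k\le n$ define
\[
 \Phi_kX=s(X^{u_{k+1}}).
\]
The inclusions $u_k\le u_{k+1}$ give restriction maps, and so we obtain a functor $\Phi:\cE'\to\Tr_n(\cB)$ that preserves finite limits.

The indices $j,k$ in this subsection are variables of type $\N$.
An argument about $k<n$, say, takes place in the slice of $\cE'$ over $K=\{k\mid k<n\}$.
This slice again satisfies the axioms, and $(\cE'/K)\setminus u_n\simeq\cB/sK$.
All our constructions commute with substitution for the indices.
The invertibility of a map indexed by $k$ is thus a formula of $\cB$, and may be proved by induction in $\cB$.

\begin{lemma}\label{lem:later}
There is an isomorphism $\tau:\later\Phi\cong\Phi\later$ commuting with $\nxt$.
\end{lemma}
\begin{proof}
We have $\Phi_0\later X=1$, since $\later X$ is $u_1$-closed.
For $k<n$ consider
\[
 X^{u_{k+1}}\xrightarrow{\ \nxt\ }\later(X^{u_{k+1}})\cong(\later X)^{u_{k+2}},\qquad f\mapsto\later f,
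\]
where the isomorphism is from Lemma~\ref{lem:basic}(1).
By T this map is invertible modulo $u_{k+1}$, and hence modulo $u_n$.
Applying $s$ gives $\tau_k:\Phi_kX\cong\Phi_{k+1}\later X$, naturally in $X$.

Let $\iota:u_{k+1}\to u_{k+2}$ be the inclusion, and let $f:u_{k+2}\to X$.
Parallel maps between propositions are equal, so $\later\iota$ is both the inclusion $u_{k+2}\to u_{k+3}$ and the map $\nxt$ at $u_{k+2}$.
Hence
\[
 \later(f\circ\iota)=\later f\circ\later\iota=\nxt\circ f.
\]
The first equation shows that the $\tau_k$ commute with restriction.
The second shows that $\Phi_{k+1}(\nxt_X)$ is the restriction $\Phi_{k+1}X\to\Phi_kX$ followed by $\tau_k$.
\end{proof}

For $k\le n$ let
\[
 c_{k,X}:\Phi_k(P_{u_k}X)\to P(\Phi_kX)
\]
be the map in $\cB$ that classifies the image under $\Phi_k$ of ${\in}\subseteq X\times P_{u_k}X$.
The next lemma is the key step.

\begin{lemma}\label{lem:stratum}
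The map $c_{k,X}$ is invertible for all $k\le n$.
\end{lemma}
\begin{proof}
Say that $X$ is \emph{$k$-good} if $c_{k,X}$ is invertible.
We make three observations.
\begin{enumerate}
\item[(i)] Every $X$ is $n$-good.
Indeed $\Phi_n=s$, and $P_{u_n}X$ is the power object of $sX$ in $\cB$.
\item[(ii)] For $k<n$, the object $X$ is $k$-good if and only if $\later X$ is $(k+1)$-good.
Indeed $\Phi_k\cong\Phi_{k+1}\later$ by Lemma~\ref{lem:later}, and by Lemma~\ref{lem:basic}(2) the functor $\later$ carries ${\in}\subseteq X\times P_{u_k}X$ to ${\in}\subseteq\later X\times P_{u_{k+1}}\later X$.
\item[(iii)] If $\Phi_k$ inverts both $f:X\to Y$ and $P_{u_k}f$, then $X$ is $k$-good if and only if $Y$ is.
Indeed $P(\Phi_kf)\circ c_{k,Y}=c_{k,X}\circ\Phi_k(P_{u_k}f)$, as $\Phi_k$ preserves pullbacks.
\end{enumerate}

Fix $j\le n$ and put $Y=X^{u_{j+1}}$.
Let $j\le k<n$.
By T, the map $\nxt_Y$ is invertible modulo $u_{j+1}$, hence modulo $u_{k+1}$, so $P_{u_{k+1}}(\nxt_Y)$ is invertible.
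The restriction $\Phi_{k+1}Y\to\Phi_kY$ is invertible, since both $Y^{u_{k+2}}$ and $Y^{u_{k+1}}$ are canonically $Y$.
By Lemma~\ref{lem:later}, $\Phi_{k+1}(\nxt_Y)$ is then invertible.
So (ii) and (iii) give
\[
 Y\text{ is $k$-good}
 \iff\later Y\text{ is $(k+1)$-good}
 \iff Y\text{ is $(k+1)$-good}.
\]
The object $Y$ does not depend on $k$.
By (i) and induction on $n-k$ in $\cB$, it is $j$-good.

Finally, the constant-function map $X\to Y$ is invertible over $u_{j+1}$, and so is its image under $P_{u_j}$.
Both are therefore inverted by $\Phi_j$, and $X$ is $j$-good by (iii).
\end{proof}

\begin{lemma}\label{lem:power}
The functor $\Phi$ preserves power objects.
\end{lemma}
\begin{proof}
Let $d_k:\Phi_kPX\to(P\Phi X)(k)$ be the comparison map.
Thus $d_k(S)$ is the family whose $j$th member, for $j\le k$, is $\{x\in\Phi_jX\mid(x,S|_j)\in\Phi_j(\in)\}$.
We show that $d_k$ is invertible by induction on $k\le n$ in $\cB$.
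Since $u_0=\bot$, we have $d_0=c_{0,X}$.

Let $k>0$.
Write $v=u_k$ and $c=c_{k,X}$, and let $r:\Phi_kX\to\Phi_{k-1}X$ be the restriction.
Then
\begin{equation}\label{eq:target}
 (P\Phi X)(k)=\{(S',S'')\in(P\Phi X)(k-1)\times P\Phi_kX\mid S''\subseteq r^{-1}S'_{k-1}\}.
\end{equation}
In $\cE'$ define $\gamma:(PX)^v\to P_vX$ by $\gamma(S')=\{x\mid v\vee(v\Rightarrow x\in S')\}$.
Then
\begin{equation}\label{eq:source}
 PX\cong\{(S',S'')\in(PX)^v\times P_vX\mid S''\subseteq\gamma(S')\}.
\end{equation}
Here $S$ is sent to the constant function at $S$, paired with $\{x\mid v\vee x\in S\}$.
The inverse sends $(S',S'')$ to $\{x\in S''\mid v\Rightarrow x\in S'\}$.

We apply $\Phi_k$ to~\eqref{eq:source}.
For any $Z$ we have $\Phi_k(Z^v)=\Phi_{k-1}Z$.
The map $c$ preserves binary intersections, and it is invertible by Lemma~\ref{lem:stratum}, so it identifies $\Phi_k(\subseteq)$ with $\subseteq$.
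Moreover, for any subobject $R\subseteq Z$, Lemma~\ref{lem:basic}(4) says that the inclusion $R^{u_{k+1}}\subseteq(v\vee R)^{u_{k+1}}$ is invertible modulo $v$.
As $v\le u_n$, this gives
\[
 \Phi_k(v\vee R)=\Phi_kR .
\]
We use this equation twice.
Taking $R$ to be ${\in}\subseteq X\times PX$ shows that, if $S\in\Phi_kPX$ corresponds to $(S',S'')$, then $c(S'')=d_k(S)_k$.
Taking $R=\{(x,S')\mid v\Rightarrow x\in S'\}$, which is the pullback of $(\in)^v$ along $X\to X^v$, shows that
\[
 c\big((\Phi_k\gamma)(S')\big)=r^{-1}\big(d_{k-1}(S')_{k-1}\big).
\]
Hence $d_k$ is the pullback of $d_{k-1}\times c$ along the inclusion of the subobject~\eqref{eq:target}.
So $d_k$ is invertible if $d_{k-1}$ is.
\end{proof}

\begin{theorem}[Embedding]\label{thm:embed}
Every guarded topos $\cE$ satisfying C and T has a conservative morphism to $\Tr_n(\cB)$, for some topos $\cB$ and some $n:1\to\N$ in $\cB$.
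\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:later} and~\ref{lem:power}, the composite $\cE\to\cE'\to\Tr_n(\cB)$ is a morphism.
As it preserves finite limits, it is conservative if it reflects invertibility of monomorphisms.

Suppose that it inverts $R\subseteq X$.
Since $\Phi_n=s$, the following holds in $\cE$:
\[
 \forall n.\ u_{n+1}\Rightarrow\forall x.\,(u_n\vee x\in R).
\]
By induction, $u_m\Rightarrow x\in R$ for all $m$ and $x$.
So $R=X$ by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{corollary}\label{cor:definable}
A logical functor between guarded toposes satisfying C and T is a morphism as soon as it preserves the sequence $u$.
\end{corollary}
\begin{proof}
Put $F=\{k\mid u_{k+1}\}$.
For $k\in F$ and $f:u_k\to Y$, the map $\later f:u_{k+1}\to\later Y$ determines an element of $\later Y$.
This defines a natural map $\colim_{k\in F}Y^{u_k}\to\later Y$, where the internal colimit is taken along restriction.
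It sends the class of a constant function $y$ to $\nxt y$.

In trees, the colimit at stage $m$ is $Y^{u_m}(m)=(\later Y)(m)$.
So the map is invertible in trees, and in every model by Theorem~\ref{thm:embed}.
Thus $\later$ and $\nxt$ are definable from $u$.
\end{proof}

\subsection{Coinductive Types}
\label{sec:box}

Clouston et al.~\cite{glambda} obtain coinductive types from guarded ones by a modality $\Box$ on closed types.
We use the following form of it.
Call an object $Y$ \emph{constant} if $Y\to Y^{u_1}$ is invertible.
The constant objects form a topos $\cE_{\mathrm c}\simeq\cE/u_1$.
A \emph{constant modality} is a right adjoint $\Box$ to the inclusion $\cE_{\mathrm c}\to\cE$ such that $\Box\nxt:\Box Y\to\Box\later Y$ is always invertible.
The topos $\Tr(\cB)$ has one, sending $X$ to the constant presheaf on $\lim X$.
So $n\Vdash\varphi$ is also defined for pure sentences involving $\Box$.

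\begin{proposition}\label{prop:box}
Suppose that $\cE$ satisfies C and T and has a constant modality.
Then there is a full and faithful morphism $R:\Tr(\cE_{\mathrm c})\to\cE$ that preserves $\Box$.
\end{proposition}
\begin{proof}
The inclusion of $\cE_{\mathrm c}$ is the inverse image of a geometric morphism.
By Lemma~\ref{lem:basic}(3), $F=\{k\mid u_{k+1}\}$ is a filter on $\omega$.
So by Diaconescu's theorem~\cite[B3.2]{Elephant} the functor
\[
 RX=\colim_{k\in F}X(k)
\]
is an inverse image functor.
It preserves $u$, and sends the constant presheaf on $b$ to $b$.

Let $\Phi:\cE\to\Tr_n(\cB)$ be as in Theorem~\ref{thm:embed}.
Slicing over $u_1$ gives a logical functor $H:\cE_{\mathrm c}\to\cB$, and $\Phi b$ is the constant presheaf on $Hb$ for $b\in\cE_{\mathrm c}$.
As $\Phi$ preserves internal colimits,
\[
 (\Phi RX)(m)=\colim_{k\ge m}HX(k)=HX(m).
\]
So $\Phi R$ is logical.
Since $\Phi$ is logical and conservative, $R$ is logical.
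It is a morphism by Corollary~\ref{cor:definable}.

A logical functor with a right adjoint has a left adjoint~\cite[A2.2.10]{Elephant}.
Let $W$ be the value at $1$ of the left adjoint of $R$, so that $\Hom(W,X)\cong\Hom(1,RX)$.
Since $\Box\nxt$ is invertible, $\nxt$ is bijective on global elements in $\cE$.
Hence
\[
 \Hom(W,X)\to\Hom(W,\later X)\cong\Hom(\earlier W,X)
\]
is bijective for all $X$.
By the Yoneda lemma the restriction $\earlier W\to W$ is invertible, so $W$ is a constant presheaf.
Taking $X$ to be constant now gives $W\cong1$.
Therefore
\[
 \Hom(RX,RX')\cong\Hom(1,R({X'}^{X}))\cong\Hom(1,{X'}^{X})\cong\Hom(X,X').
\]
So $R$ is full and faithful.
It is also an equivalence on constant objects, and so it preserves the coreflection $\Box$.
\end{proof}

\subsection{Weaker Systems Are Incomplete}
\label{sec:counter}

Let $\nu:G\to L$ be a natural transformation between finite-limit-preserving functors $\cB_0\to\cB_1$ of toposes, with $L0=0$.
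The Artin glueing of $G$ is the topos of triples $X=(X_0,X_1,r:X_1\to GX_0)$.
Put $\later X=(1,LX_0,!)$ and $\nxt=(!,\nu\circ r)$.
Then $\later\later X=1$, which implies L\"ob induction.

Here $u_1=(1,0,!)$ and $u_2=\top$, and $X^{u_1}=(X_0,GX_0,\id)$.
So T holds exactly when $\nu$ is invertible.
The functor $X\mapsto X_0$ is logical and surjective on objects, and the $u_1$-closed objects form $\cB_1$.
So C holds exactly when $L$ is logical.

\begin{example}\label{ex:involution}
Let $\cB_0=\cB_1$ be the topos of sets with an involution.
Let $L$ be the identity, and let $\nu$ be the inclusion of the fixed points.
Then C holds, and with it the rules of~\cite{BMSS,KK} for commuting $\later$ with connectives and quantifiers.
Both components are Boolean, and inverse image along $X_1\to X_0$ is a Boolean homomorphism.
So every propositional law of two-stage trees holds too, including those of~\cite{CG}.

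But T fails.
Concretely, the sentence
\[
 (u_1\Rightarrow\exists a:A.\,\top)\Rightarrow\exists f:A^{u_1}.\,\top
\]
holds for every tree $A$, and fails here when $A_0$ is a free orbit and $A_1$ is empty.
\end{example}

\begin{proposition}\label{prop:finite}
Given finitely many pure sentences true in $\Tr(\Set)$, there is a guarded topos satisfying T and these sentences in which a pure instance of C fails.
\end{proposition}
\begin{proof}
The interpretations of the sentences in $\Tr_1(\Set)$ are built from $1$ and $\N$ by finitely many uses of finite limits, power objects, recursion, $\later$ and $\nxt$.
So all the sets involved have cardinality at most $\lambda=\beth_m$, for some finite $m$.

Let $\mathbb B$ be the complete Boolean algebra that adds a Cohen subset of $\lambda^+$.
It adds no subset of $\lambda$~\cite[Ch.~15]{Jech}.
Hence, for the constant sheaf functor $\Delta:\Set\to\mathrm{Sh}(\mathbb B)$, the comparison $\Delta PS\to P\Delta S$ is invertible when $|S|\le\lambda$, and not when $|S|=2^\lambda$.

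Take $G=L=\Delta$ and $\nu=\id$, so that T holds.
The functor $X\mapsto(X(0),\Delta X(1))$ from $\Tr_1(\Set)$ to the glueing preserves finite limits, $\N$, $\later$ and $\nxt$.
By~\eqref{eq:source} with $v=u_1$, it also preserves $PX$ whenever $|X(1)|\le\lambda$.
So the given sentences hold in the glueing.
But C fails for $A=P^{m+1}\N$, since $|A_0|=2^\lambda$.
\end{proof}

\subsection{Models in $\infty$-Toposes}
\label{sec:infty}

A \emph{guarded $\infty$-topos} is an $\infty$-topos $\cX$, in the sense of Lurie~\cite{HTT}, with an endofunctor $\later$ that has a left adjoint, and a transformation $\nxt:\id\to\later$, such that every subterminal $v$ with $\later v\le v$ is terminal.
A left adjoint is also what is used to interpret ticks~\cite{KMV}.
If every map belongs to some universe, the axioms of Section~\ref{sec:univalent} give the following conditions.
\begin{description}
\item[(T$_\infty$)] For each object $A$ and each $k$, the map $\nxt:A^{u_k}\to\later(A^{u_k})$ is invertible modulo $u_k$.
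\item[($\Pi_\infty$)] $\later$ preserves dependent products.
\item[(U$_\infty$)] Every map that is invertible over $u_1$ is a pullback of a map of the form $\later p$.
\end{description}
We work with these conditions directly, and the indices are now ordinary natural numbers.
For an $\infty$-topos $\cB$ we put $\Tr(\cB)=\mathrm{Fun}(\omega^{\mathrm{op}},\cB)$.

\begin{lemma}\label{lem:infty-basic}
Assume ($\Pi_\infty$) and (U$_\infty$).
\begin{enumerate}
\item $\bigvee_nu_n=1$.
\item If $f:A\to A'$ is invertible modulo $v$, then $\later f$ is invertible modulo $\later v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p:E\to Z$, the subobject $\{z\mid\isContr E_z\}$ of $Z$ is built from finite limits and dependent products.
So $\later$ preserves this construction.

For item 1, put $w=\bigvee_nu_n$.
It is $u_1$-closed, so it is the fibre of some $\later p$ at a point $z:1\to\later Z$.
Putting $Q=\{z\mid\isContr E_z\}$, we get $w=z^*\later Q$.
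Then $z^*\later(u_n\Rightarrow Q)=(u_{n+1}\Rightarrow w)=1$ for all $n$.
The intersection of the subobjects $u_n\Rightarrow Q$ is $w\Rightarrow Q$, and $\later$ preserves limits.
Hence $(\later w\Rightarrow w)=z^*\later(w\Rightarrow Q)=1$, and so $w=1$.

For item 2, let $Y$ be $\later v$-closed.
It is $u_1$-closed, so it is the fibre of some $\later p$ at a point $z$.
This point factors through $\later\{z\mid v\Rightarrow\isContr E_z\}$, so we may assume that the fibres of $p$ are $v$-closed.
The map of fibrewise exponentials $E_z^{A'}\to E_z^{A}$ is then invertible over $Z$.
Applying $\later$ and taking the fibre at $z$ shows that $Y^{\later A'}\to Y^{\later A}$ is invertible.
As $Y$ was arbitrary, the claim follows.
\end{proof}

Let $\cX_n\subseteq\cX$ consist of the $u_n$-closed objects $Y$ with $Y\simeq Y^{u_{n+1}}$.
It is a subtopos, with left exact reflector $\sigma_nY=(u_n*Y)^{u_{n+1}}$.
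We use two standard facts.
The first is \emph{fracture}~\cite[A.8]{HA}: the $\infty$-topos $\cX/u_{n+2}$ is equivalent to the $\infty$-category of triples
\[
 (Y'\simeq{Y'}^{u_{n+1}},\quad Y''\in\cX_{n+1},\quad Y''\to\sigma_{n+1}Y'),
\]
by sending $Y$ to the map $\sigma_{n+1}Y\to\sigma_{n+1}(Y^{u_{n+1}})$.
The second is \emph{descent}~\cite[6.1.3]{HTT}: if $\bigvee_nu_n=1$, then $\cX\simeq\lim_n\cX/u_n$.
In that case the $\sigma_n$ are jointly conservative.

\begin{lemma}\label{lem:infty-definable}
Assume (T$_\infty$) and $\bigvee_nu_n=1$.
Then $\nxt:\id\to\later$ is determined up to equivalence by the sequence $u$.
\end{lemma}
\begin{proof}
Let $J$ be the zigzag $(0,0)\leftarrow(1,0)\to(1,1)\leftarrow(2,1)\to\cdots$.
Define $J$-diagrams
\[
 D(k,l)=Y^{u_k}\times u_l,\qquad D'(k,l)=Y^{u_k}\times u_{l+1}.
\]
Evaluation gives a cocone from $D$ to $Y$.
The composites $Y^{u_k}\times\later u_l\to\later(Y^{u_k}\times u_l)\to\later Y$ give a cocone from $D'$ to $\later Y$.
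By naturality of $\nxt$ these form a morphism of arrows, natural in $Y$, from $\colim D\to\colim D'$ to $\nxt_Y$.
The first arrow is defined from $u$ alone, so it suffices to show that both cocones become colimiting under each $\sigma_m$.

The object $\sigma_mu_l$ is initial for $l\le m$ and terminal for $l>m$, and $\sigma_m(Y^{u_k})\simeq\sigma_mY$ for $k>m$.
So $\sigma_m\colim D\simeq\sigma_mY$ and $\sigma_m\colim D'\simeq\sigma_m(Y^{u_m})$.
It remains to see that
\[
 \sigma_m(Y^{u_m})\to\sigma_m\later(Y^{u_m})\simeq\sigma_m\later(Y^{u_m}\times u_m)\to\sigma_m\later Y
\]
is invertible.
The first map is invertible by (T$_\infty$).
For the last, evaluation is invertible over $u_m$, so its image under $\later$ is invertible over $u_{m+1}$.
\end{proof}

\begin{theorem}[Classification]\label{thm:infty}
A guarded $\infty$-topos satisfies (T$_\infty$), ($\Pi_\infty$) and (U$_\infty$) if and only if it is equivalent, compatibly with $\later$ and $\nxt$, to $\Tr(\cB)/W$ for some $\infty$-topos $\cB$ and some object $W$.
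\end{theorem}
\begin{proof}
In $\Tr(\cB)/W$, condition (T$_\infty$) holds as in Lemma~\ref{lem:sound}.
The functor $\later$ on $\Tr(\cB)$ is fully faithful with a left exact left adjoint, so it preserves dependent products.
This property passes to slices.
A map $f$ that is invertible at stage $0$ is a pullback of $\later\earlier f$.
If $f$ lies over $W$, it is therefore a pullback of $W\times\later\earlier f$, which is the later of $W\times\earlier f$ in the slice.
This gives (U$_\infty$).

Conversely, assume the three conditions.
By ($\Pi_\infty$), $\later$ restricts to functors $G_n:\cX_n\to\cX_{n+1}$.
These have left adjoints and preserve dependent products.
The unit $Y\to\sigma_nY$ is a map invertible modulo $u_n$, followed by a map invertible over $u_{n+1}$.
By Lemma~\ref{lem:infty-basic}(2), its image under $\later$ is inverted by $\sigma_{n+1}$.
Hence
\begin{equation}\label{eq:shift}
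 \sigma_{n+1}\later\simeq G_n\sigma_n .
\end{equation}

We first show that $G_n$ is a pullback functor.
Let $V\in\cX_n$ be the value at $1$ of its left adjoint.
Define $G':\cX_n/V\to\cX_{n+1}$ by applying $G_n$ and pulling back along the unit $1\to G_nV$.
Then $G'(V\times-)\simeq G_n$, and $G'$ preserves finite limits and exponentials.
By adjointness it induces equivalences on spaces of global elements.
Applying this to exponentials shows that $G'$ is fully faithful.
By (U$_\infty$) and~\eqref{eq:shift}, every object of $\cX_{n+1}$ is the pullback of a cospan $1\to G_nZ\leftarrow G_nE$, and so lies in the essential image of $G'$.
Thus $G'$ is an equivalence.

Put $\cB=\cX_0$.
By induction we obtain a tower $W$ in $\cB$ with $\cX_n\simeq\cB/W(n)$, such that $G_n$ is pullback along $W(n+1)\to W(n)$.
Since $\omega$ is free on a graph, $\Tr(\cB)/W$ is equivalent to the $\infty$-category $\cD$ of sequences of objects $Y_n\in\cX_n$ with maps $Y_{n+1}\to G_nY_n$.
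Define $\Psi:\cX\to\cD$ by $Y_n=\sigma_nY$, with the maps
\[
 \sigma_{n+1}(\nxt):\sigma_{n+1}Y\to\sigma_{n+1}\later Y\simeq G_n\sigma_nY.
\]

Let $\cD_n$ consist of the sequences ending at $Y_n$.
Then $\Psi$ induces compatible functors $\Psi_n:\cX/u_{n+1}\to\cD_n$, and $\Psi_0$ is an equivalence.
For $Y'\simeq{Y'}^{u_{n+1}}$, condition (T$_\infty$) says that the displayed map $\sigma_{n+1}Y'\to G_n\sigma_nY'$ is invertible.
By naturality, $\Psi_{n+1}$ acts on a fracture triple by applying $\Psi_n$ to $Y'$ and composing the third component with this equivalence.
So every $\Psi_n$ is an equivalence, by induction.
By Lemma~\ref{lem:infty-basic}(1) and descent, so is $\Psi$.

Finally, $\Psi$ preserves each $u_k$.
By Lemma~\ref{lem:infty-definable} it is compatible with $\later$ and $\nxt$.
\end{proof}

Slices cannot be excluded here, since an axiom that holds in a model also holds in every context of that model.

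\subsection{Models in Cubical Presheaves}
\label{sec:cubical}

Simplicial presheaves on $\omega$, used for guarded recursion by Birkedal and M{\o}gelberg~\cite{BM}, present the $\infty$-topos of trees of spaces.
So they satisfy (U$_\infty$).
The model of~\cite{GCTT} behaves differently.
It lives in presheaves on $\cube\times\omega$, and its face lattice is constant in the direction of $\omega$.

\begin{proposition}\label{prop:fails}
Axiom (hU) has no inhabitant in the model of~\cite{GCTT}.
\end{proposition}
\begin{proof}
Let $A(I,0)$ be the set of functions from the vertices of the cube $I$ to $\{0,1\}$.
For $m>0$ let $A(I,m)$ be the subset of constant functions.
Define the composition of a partial path $t$ of extent $\varphi$, with base $a$, vertex by vertex: take the value of $t(1)$ where $\varphi$ holds, and the value of $a$ elsewhere.
This is natural in $I$.
At stages $m>0$ all paths are constant and the result is $a$, so it is also natural in $m$.
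Thus $A$ is a small fibrant type.

Any two elements of $A(I,0)$ are joined by a unique path, so $u_1\to\isContr A$ is inhabited.
Axiom (hU) would give an equivalence $g:B\to A$ with $B(\emptyset,0)$ a singleton.
Since $A$ is discrete at stage $1$, the map $g$ is onto $A(\emptyset,1)=\{0,1\}$.
The restriction $A(\emptyset,1)\to A(\emptyset,0)$ is bijective.
By naturality, a surjection onto $\{0,1\}$ then factors through $B(\emptyset,0)$, which is impossible.
\end{proof}

The difficulty is that $u_1$ is not a cofibration.
Coquand, Ruch and Sattler~\cite[Sec.~2]{CRS} found related examples, and showed that enlarging the cofibrations can remove them.
In particular, in a classical metatheory, presheaves on $\cube\times\omega$ with the constant interval $\I$ and \emph{all} monomorphisms as cofibrations form a cubical model, with univalent universes and higher inductive types.

\begin{proposition}\label{prop:repaired}
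This model interprets $\gctt$ together with (hT), (h$\Pi$) and (hU).
\end{proposition}
\begin{proof}
A composition problem for $A\to\Gamma$ is a square to it from an open box
\[
 (X\times\{0\})\cup(X'\times\I)\ \subseteq\ X\times\I,
\]
where $X'\subseteq X$ is any subobject.
The functors $\later$ and $\earlier$ have left adjoints, given by reindexing along the successor and the truncated predecessor on $\omega$.
These left adjoints preserve limits, colimits and $\I$, and hence open boxes.
By transposition, as in~\cite{KMV}, both $\later$ and $\earlier$ act on composition structures, compatibly with substitution.

So $\later\xi.A$, which is a reindexing of $\later A$, is fibrant, and its type equalities respect the composition structures.
The remaining guarded constructs are interpreted as in~\cite{GCTT}.
The map in (h$\Pi$) is an isomorphism by Lemma~\ref{lem:sound}.

For a fibrant type $Y$ over $\Gamma$, let $Y^{(k)}$ be the reindexing of $\later^k\earlier^kY$ along the unit $\Gamma\to\later^k\earlier^k\Gamma$.
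It is fibrant, and is obtained from $Y$ by replacing the stages below $k$ by singletons.
So it is the strict join of $Y$ with $v=u_k$.
For any fibrant $Z$ we therefore have
\[
 (Y^{(k)}\to Z)\ \cong\ (z:v\to Z)\times(Y\to Z[v\mapsto z]),
\]
where $Z[v\mapsto z]$ consists of the elements strictly extending $z$.
As $v$ is a cofibration in the empty context, $Z[v\mapsto z]$ is fibrant, and by composition it is equivalent to $(z':Z)\times(v\to\mathsf{Path}\,z'\,z)$.
If $v\to\isContr Z$, then this last type is equivalent to $Z$, and $v\to Z$ is contractible.
Hence $Y\to Y^{(k)}$ is the reflection into $v$-closed types, that is, the homotopy join.

Axiom (hT) may be checked for each numeral $k$, since $\N$ is a constant presheaf.
It holds because, on $A^{u_k}$, the map $\nxt^{(k)}$ is an isomorphism.
For (hU), apply $\earlier$ to the universal type over $\U$.
The result is classified by a map $\earlier\U\to\U$, whose transpose $\U\to\later\U$ sends $X$ to a $z$ with $\later[Z\gets z].Z=X^{(1)}$.
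If $X$ is $u_1$-closed, then $X\to X^{(1)}$ is an equivalence.
\end{proof}

\subsection{Summary of the Semantics}
\label{sec:summary}

\begin{theorem}[Soundness and completeness]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $\Theta$ be any theory in $\cG$.
A sentence is derivable from $\Theta$, C and T if and only if it holds in every model of $\Theta$ in every $\Tr_n(\cB)$.
\item Let $\mathbb T$ be any set of sentences of $\hah$, and let $\varphi$ be pure.
Then $\varphi$ is derivable from C, T and $\{\later\bot\Rightarrow\psi\mid\psi\in\mathbb T\}$ if and only if
\[
 \hah+\mathbb T\vdash\forall n.\ n\Vdash\varphi.
\]
The same holds for $\cG$ extended with a constant modality.
\item For each pure sentence $\varphi$ of $\cG$, Axioms C and T derive
\[
 \varphi\ \Leftrightarrow\ \exists n.\ u_{n+1}\wedge(\later\bot\Rightarrow n\Vdash\varphi).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
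Item 1 follows from Lemma~\ref{lem:sound} and Theorem~\ref{thm:embed}.

For item 2, note that evaluation at stage $0$ is logical.
So $\later\bot\Rightarrow\psi$ holds in $\Tr(\cB)$, or in $\Tr_n(\cB)$, exactly when $\psi$ holds in $\cB$.
If $\varphi$ is derivable, it therefore holds in $\Tr(\cB)$ for every topos $\cB$ satisfying $\mathbb T$.
This means that $\hah+\mathbb T$ proves $\forall n.\,n\Vdash\varphi$.

Conversely, assume that this sentence is provable, and let $\cE$ satisfy the hypotheses.
Embed $\cE$ in $\Tr_n(\cB)$ by Theorem~\ref{thm:embed}.
Then $\cB$ satisfies $\mathbb T$.
So $\varphi$ holds in $\Tr(\cB)$, hence in $\Tr_n(\cB)$, and hence in $\cE$.
With a constant modality we use Proposition~\ref{prop:box} instead: $\cE_{\mathrm c}$ satisfies $\mathbb T$, so $\varphi$ holds in $\Tr(\cE_{\mathrm c})$, and $R$ carries it to $\cE$.

For item 3, the right-hand side holds at stage $m$ of a topos of trees exactly when $n\Vdash\varphi$ for some $n\ge m$, that is, when $m\Vdash\varphi$.
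Now apply item 1.
\end{proof}

Taking $\mathbb T$ to be excluded middle gives completeness for classical step-indexed proofs.
Taking it to be the theory of $\Set$ gives the theory of the topos of trees.
Item 1 allows further structure, such as an interval or a universe, to be added as part of $\Theta$.

\section{Conclusion}

We have obtained the following results.
\begin{itemize}
\item Two axiom schemes make guarded dependent predicate logic complete for step-indexing, with or without the constant modality.
Neither scheme implies the other, and finitely many sentences do not suffice.
\item The univalent forms of the axioms characterise the slices of $\infty$-toposes of trees among guarded $\infty$-toposes, and make $\later$ commute with pushouts and truncations.
\item These axioms are consistent with $\gctt$, although one of them fails in its original model.
\end{itemize}

\paragraph{Further work.}
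For univalent type theory we have classified the $\infty$-topos models, but we have not proved a syntactic completeness theorem like Theorem~\ref{thm:main}(2).
That would need a coherent step-indexed translation at a variable index.
We have also not given computation rules for the univalent axioms, and we do not expect $\gctt$ to retain canonicity if they are merely postulated.
Multiple clocks and transfinite step-indices are not covered; the latter are ruled out by Lemma~\ref{lem:basic}(3).

\paragraph{Related work.}
The closest completeness results are the propositional ones of Clouston and Gor\'e~\cite{CG} and Litak~\cite{Litak}.
Birkedal et al.~\cite{BMSS} observed that $\later$ on the topos of trees is the direct image of a geometric embedding.
They did not use this, because its left adjoint is not fibred.
Axiom C may be seen as an internal form of their observation.
The rules of Kocsis and Krebbers~\cite{KK} say that $\later$ preserves the quantifiers, and are first-order consequences of C.
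Palombi and Sterling~\cite{PS} gave elementary axioms for guarded recursion and identified the geometric theory classified by the topos of trees, whereas our concern is its higher-order theory.
The proposition $\exists k.\,u_k$ plays a central part in Gratzer's derivation of L\"ob induction~\cite{Gratzer}.

The decomposition of a topos along a proposition is classical~\cite{Elephant}.
It was brought to type theory by Rijke, Shulman and Spitters~\cite{RSS}, and Uemura~\cite{Uemura} used it to reconstruct diagrams of $\infty$-toposes internally.
Our axioms force the glueing functors between successive stages to be logical.
The form of Theorem~\ref{thm:main}(2) and~(3) follows Troelstra's characterisation of Kleene realisability by the extended Church's thesis~\cite{Troelstra}.

\end{document}
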